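\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restatemain}{Theorem~\ref{thm:main}}
\newtheorem*{restateaspherical}{Theorem~\ref{thm:aspherical}}
\newtheorem*{restateelliptic}{Theorem~\ref{thm:elliptic}}
\newtheorem*{restatesplit}{Corollary~\ref{coro:split}}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tube}[1]{\langle #1\rangle}

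\begin{document}

\title[The extension problem for Heegaard splittings]
{The extension problem for the space of Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Johnson and McCullough proved that in genus $g\geq 2$, the fundamental group
of the space of Heegaard splittings of $M$ is an extension of the Goeritz
group by $\pi_1(\Diff(M))$. We determine exactly which homomorphisms
$\pi_1(\Diff(M))\to\Z$ extend to this fundamental group, for every prime $M$
with $\pi_1(\Diff(M))\neq 1$ and every splitting obtained by stabilizing a
vertical one at least twice. In this range the extension never splits. For
aspherical $M$, each component of the space is homotopy equivalent to a torus
bundle over a classifying space for the Goeritz group. Its Euler class has
order exactly $(g-1)\ell$ when the Seifert fibration of $M$ has Euler number
zero, where $\ell$ is the least common multiple of the multiplicities of the
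fibers, and has infinite order otherwise. The main theorem fails if only one
stabilization is assumed.
\end{abstract}

\maketitle

Let $\Sigma$ be a Heegaard surface of genus $g\geq 2$ in a closed orientable
$3$-manifold $M$. Following J.~Johnson and D.~McCullough~\cite{JM}, we write
$\cH(M,\Sigma)$ for the space $\Diff(M)/\Diff(M,\Sigma)$ of surfaces
equivalent to $\Sigma$, and $\cH_q(M,\Sigma)$ for its homotopy groups. The
Goeritz group $G(M,\Sigma)$ is the kernel of
$\pi_0(\Diff(M,\Sigma))\to\pi_0(\Diff(M))$, and we abbreviate
$\pi_1(\Diff(M))$ to $\Pi(M)$. The main theorem of~\cite{JM} says that the
map $f\mapsto f(\Sigma)$ induces isomorphisms
$\pi_q(\Diff(M))\cong\cH_q(M,\Sigma)$ for $q\geq 2$, and an exact sequence
\begin{equation}\label{eq:JM}
1\to \Pi(M)\to \cH_1(M,\Sigma)\to G(M,\Sigma)\to 1\ .
\end{equation}
This extension is central, since a loop $\phi_t$ of diffeomorphisms and a
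loop $S_u$ of surfaces span a torus $\phi_t(S_u)$.

The theorem does not say which extension occurs, so even when $\cH(M,\Sigma)$
is aspherical and $G(M,\Sigma)$ is given, it leaves the homotopy type
undetermined. Johnson and McCullough showed that \eqref{eq:JM} does not split
for $S^3$, or for certain splittings of mapping tori of periodic maps. In
both cases a symmetry of $\Sigma$ of finite order supplies a root of a
generator of $\Pi(M)$. Later work has clarified the two outer terms of
\eqref{eq:JM}. R.~Bamler and B.~Kleiner~\cite{BK1,BK2,BK3} completed the
calculation of $\Diff(M)$ for prime $M$, and the Goeritz group has been
studied by S.~Cho~\cite{Cho}, D.~Iguchi~\cite{Iguchi}, Y.~Zou~\cite{Zou} and
many others. Our subject is the extension itself.

If $M$ is prime and $\Pi(M)$ is trivial, there is no extension problem. For
the other prime manifolds, $\Pi(M)$ is generated by circle actions, and $M$
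has \emph{vertical} Heegaard splittings adapted to them (see
Section~\ref{sec:vertical}). We call $\Sigma$ \emph{doubly stabilized} if it
is obtained from a vertical splitting by stabilizing two or more times. By
J.~Schultens~\cite{Schultens}, any two splittings of such a manifold have a
common stabilization whose genus exceeds the larger of their genera by one.
So if some vertical splitting has genus $g_0$, every stabilized splitting of
genus at least $g_0+2$ is doubly stabilized. For lens spaces, this includes
all splittings of genus at least~$3$.

For $\phi\in\Pi(M)$, let $\tr(\phi)\in H_1(M;\Z)$ be the class of the loop
along which $\phi$ moves a point.

\begin{maintheorem}\label{thm:main}
Let $M$ be prime with $\Pi(M)\neq 1$, and let $\Sigma$ be a doubly stabilized
Heegaard surface of genus $g$. A homomorphism $\chi\colon\Pi(M)\to\Z$ extends
to $\cH_1(M,\Sigma)$ if and only if
\[ \chi=(g-1)\,x\circ\tr \qquad\text{for some } x\in H^1(M;\Z)\ .\]
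The ``only if'' statement also holds with $\Z$ replaced by $\Q$ or $\Z/2$.
\end{maintheorem}

\noindent The ``if'' statement needs no hypothesis on $M$ or $\Sigma$. A
first consequence is that the two kinds of examples in \cite{JM} are
instances of a general rule.

\begin{maincorollary}\label{coro:split}
For $M$ and $\Sigma$ as in Theorem~\ref{thm:main}, the sequence \eqref{eq:JM}
does not split.
\end{maincorollary}

When $M$ is aspherical, we can say precisely how far the sequence is from
splitting. If $\Pi(M)\neq 1$, then $M$ is Seifert-fibered over an orientable
base. Let $e$ be the Euler number of the fibration, and let $\ell$ be the
least common multiple of the multiplicities of its fibers. The geometry of
$M$ is $\mathbb{H}^2\times\R$ or $\mathbb{E}^3$ when $e=0$, and is
$\mathrm{Nil}$ or $\widetilde{\mathrm{SL}}(2,\R)$ when $e\neq 0$.

\begin{maintheorem}\label{thm:aspherical}
Let $M$ be aspherical with $\Pi(M)\neq 1$. Each component of $\cH(M,\Sigma)$
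is homotopy equivalent to a principal torus bundle over $K(G(M,\Sigma),1)$.
Let $c\in H^2(G(M,\Sigma);\Pi(M))$ be its Euler class.
\begin{enumerate}
\item If $e=0$, then $(g-1)\ell\,c=0$ for every $\Sigma$, and the bundle
becomes trivial over a finite cover of the base. If $\Sigma$ is doubly
stabilized, the order of $c$ is exactly $(g-1)\ell$.
\item If $e\neq 0$ and $\Sigma$ is doubly stabilized, then $c$ has infinite
order, and the bundle is nontrivial over every finite cover of the base.
\end{enumerate}
\end{maintheorem}

\noindent Roots of a generator can never show that $c$ has infinite order, so
part~(2) is beyond the reach of finite symmetries of the kind used
in~\cite{JM}. Elliptic manifolds behave like those of part~(2), and they also
show that our hypothesis on stabilizations is sharp.

\begin{maintheorem}\label{thm:elliptic}
Let $M$ be elliptic with $\Pi(M)$ infinite.
\begin{enumerate}
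\item If $\Sigma$ is doubly stabilized, then the class of \eqref{eq:JM}
defines an injection $\Hom(\Pi(M),\Q)\to H^2(G(M,\Sigma);\Q)$. In particular,
\eqref{eq:JM} does not split over any subgroup of finite index.
\item The conclusions of part~(1) and of Theorem~\ref{thm:main} fail for the
once-stabilized, genus-$2$ splitting of $L(m,1)$, $m\geq 4$.
\end{enumerate}
\end{maintheorem}

The proofs use no generating set for the Goeritz group. Instead, we move
small tubes and trivial handles around $M$, and exploit the fact that two
parallel tubes are isotopic to one tube and a trivial handle. With three
tubes this can be applied in several ways, and comparing the results forces
the relations we need. Moving a trivial handle, or bubble, around a Heegaard
surface is an idea familiar from J.~Powell~\cite{Powell} and from M.~Freedman
and M.~Scharlemann~\cite{FS}. The homomorphisms in the ``if'' statement of
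Theorem~\ref{thm:main} come from the Becker--Gottlieb transfer~\cite{BG}.

We do not settle the extension problem for nonprime $M$, or in general for
splittings that are not doubly stabilized. Nor do we calculate the higher
Postnikov invariants of $\cH(M,\Sigma)$ when it is not aspherical.

Section~\ref{sec:vertical} collects the known facts about $\Pi(M)$. The
``if'' statement of Theorem~\ref{thm:main} is proven in
Section~\ref{sec:flux}, and the ``only if'' statement in
Section~\ref{sec:orbits}, after preparations in Sections~\ref{sec:bubbles}
and~\ref{sec:destabilize}. Theorem~\ref{thm:aspherical} is proven in
Section~\ref{sec:aspherical}, and Corollary~\ref{coro:split} and
Theorem~\ref{thm:elliptic} in Section~\ref{sec:elliptic}.

\section{Circle actions and vertical splittings}
\label{sec:vertical}

The following theorem combines results of A.~Hatcher \cite{H1,H2,H3},
N.~Ivanov~\cite{Ivanov}, D.~Gabai~\cite{Gabai}, McCullough and
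T.~Soma~\cite{MS}, S.~Hong, J.~Kalliongis, McCullough and
J.~H.~Rubinstein~\cite{HKMR}, and Bamler and Kleiner \cite{BK1,BK2,BK3}.

\begin{theorem}\label{thm:diff}
Let $M$ be a closed orientable prime $3$-manifold.
\begin{enumerate}
\item[(i)] If $M$ is aspherical, then the components of $\Diff(M)$ are
aspherical, and following the path of a point identifies $\Pi(M)$ with the
center of $\pi_1(M)$.
\item[(ii)] If $M$ is elliptic, then $\Isom(M)\to\Diff(M)$ is a homotopy
equivalence.
\item[(iii)] The inclusion $\SO(2)\times\SO(3)\to\Diff(S^1\times S^2)$
induces an isomorphism on $\pi_1$.
\end{enumerate}
\end{theorem}

The centers in (i) and the isometry groups in (ii) are known; see
\cite[Sections~5 and~6]{JM} and \cite{McC}. Since the fundamental group of a
compact Lie group is generated by the circles in a maximal torus, a prime
manifold with $\Pi(M)\neq 1$ is of one of three types.
\begin{enumerate}
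\item[(A)] $M$ is $S^3$, a lens space, or $S^1\times S^2$. Then $\Pi(M)$ is
generated by circle actions that preserve a single Heegaard torus.
\item[(B)] $M$ is the $3$-torus. Then $\Pi(M)\cong\Z^3$ is generated by the
three coordinate circle actions.
\item[(C)] $M$ is not of type (A) or (B), and $\Pi(M)$ is cyclic, generated
by an effective circle action without fixed points.
\end{enumerate}
The group $\Pi(M)$ is finite in just three situations: it is $\Z/2$ for
$S^3$, it is $(\Z/2)^2$ for $\RP^3$, and it is $\Z/2$ when $\pi_1(M)$ is a
binary dihedral, tetrahedral, octahedral or icosahedral group.

We recall the construction of vertical splittings (see \cite{BZ,MoS}). Given
a circle action without fixed points, choose a connected graph in the orbit
space whose complementary regions are disks. Each cone point should be either
a vertex, or the only cone point in its complementary region. Thicken the
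vertices to disks and the edges to bands. The preimage of the disks is a
union of invariant solid tori, whose boundary we call $R$. The preimage of a
band is $F\times[0,1]$, where $F$ is an annulus rotated by the action and
$F\times\{0,1\}\subset R$. In each of these products, attach one $1$-handle
$D\times[0,1]$ to the solid tori, $D$ being a small disk in $F$. The result
is a handlebody. Its complement is also a handlebody, since it consists of
the solid tori over the complementary regions and one $1$-handle for each
band. If the graph has $n$ edges, the Heegaard surface has genus $n+1$.

For type (C), the \emph{vertical} Heegaard surfaces are those just
constructed. When the orbit space has genus $p$ and $r$ cone points, there is
one of genus $2p+\max(r-1,1)$. For type (B), the vertical surface is the
boundary of a regular neighborhood of three coordinate circles through a
point. Up to isotopy, it arises from the construction for each of the three
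coordinate actions. For type (A), it is the invariant Heegaard torus, which
we regard as the case $n=0$. In all types we have the following.

\begin{lemma}\label{lem:vertical}
Let $S_0$ be a vertical Heegaard surface of genus $n+1$. Then $\Pi(M)$ is
generated by circle actions, for each of which $S_0$ is isotopic to a surface
obtained from an invariant union of tori $R$ by adding one tube in each of
$n$ disjoint invariant products $F\times[0,1]$, as above.
\end{lemma}

\section{The flux homomorphisms}
\label{sec:flux}

In this section $M$ is any closed orientable $3$-manifold.

\begin{proposition}\label{prop:flux}
Let $\Sigma$ be a Heegaard surface of genus $g\geq 2$. For every $x\in
H^1(M;\Z)$, the homomorphism $(g-1)\,x\circ\tr$ extends to $\cH_1(M,\Sigma)$.
\end{proposition}

\begin{proof}
Consider the surface bundle over $\cH(M,\Sigma)$ whose total space consists
of the pairs $(S,y)$ with $y\in S$, and let $\ev(S,y)=y$. Let $T$ be its
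vertical tangent bundle, and let $\epsilon$ be the Euler class of $T$, with
coefficients twisted by the orientation of $T$. Integration along the fiber
takes $\epsilon\cup\ev^*x$ to a class $\Phi\in H^1(\cH(M,\Sigma);\Z)$. If a
loop of surfaces has mapping torus $N$, the value of $\Phi$ on it is
$\langle\epsilon\cup\ev^*x,[N]\rangle$.

This value is always even. For let $\nu$ be the line bundle over $N$ normal
to the surfaces. Then $T\oplus\nu=\ev^*TM$ is trivial, so
$w_2(T)=w_1(\nu)^2$. The surfaces are two-sided, so $w_1(\nu)$ is pulled back
from the circle and its square is zero. Since $\epsilon$ reduces to $w_2(T)$
modulo $2$, the assertion follows.

For the loop $\phi_t(\Sigma)$, where $\phi\in\Pi(M)$, we have $N=\Sigma\times
S^1$, and $T$ is pulled back from $\Sigma$. The value of $\Phi$ is therefore
$(2-2g)\,x(\tr(\phi))$, and $-\Phi/2$ is the required extension.
\end{proof}

\section{Bubbles and tubes}
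\label{sec:bubbles}

From here through Section~\ref{sec:orbits}, surfaces are cooriented, and
isotopies and loops of surfaces respect the coorientations. The coefficient
group $\Lambda$ is one of $\Z$, $\Q$ and $\Z/2$. If $\psi$ is a
$1$-dimensional cohomology class on a space of surfaces, $\psi(S_t)$ denotes
its value on a loop $S_t$. If $x\in H^1(M;\Lambda)$ and $v_t$ is a loop of
tangent vectors, $x(v_t)$ denotes the value of $x$ on the loop of their
basepoints.

In the unit ball, fix a surface obtained from the horizontal disk by adding a
small unknotted handle, and choose it to be invariant under the half-turn
about the vertical axis. Let $v$ be a unit tangent vector of a surface
$S\subset M$. Together with the coorientation, $v$ determines a frame, along
which we insert a small copy of the model into $S$. The resulting
stabilization is written $S[v]$, and the inserted handle is called a
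\emph{bubble}.

Let $F$ be a flat round disk or a flat annulus $S^1\times[-1,1]$. A
\emph{product region} for a surface $R$ is an embedded copy of
$F\times[-1,2]$ that meets $R$ exactly in the \emph{floor} $F\times\{0\}$ and
the \emph{ceiling} $F\times\{1\}$. For distinct interior points
$p_1,\dots,p_n$ of $F$, we write $R\tube{p_1,\dots,p_n}$ for the surface
obtained by joining floor to ceiling with thin round tubes about the arcs
$p_i\times[0,1]$. It does not depend on the order of the points.

Both constructions can be performed continuously in compact families, and the
resulting families are well defined up to homotopy, since the sizes and other
auxiliary choices form contractible spaces.

\begin{lemma}\label{lem:twotubes}
In a product region $C=D\times[-1,2]$ over a disk, the surface
$R\tube{p_1,p_2}$ is isotopic, by an isotopy supported in the interior of
$C$, to $R\tube{0}[v]$. Here $0$ is the center of $D$, and $v$ is any unit
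tangent vector to the floor away from the tube.
\end{lemma}

\begin{proof}
Move the first tube to the center. Slide the upper end of the second tube
across the ceiling, down the first tube and onto the floor. It becomes an
unknotted handle attached to the floor. Such a handle, on either side, is
isotopic to the model bubble in any chosen position.
\end{proof}

We will apply this isotopy inside a moving ball, by means of the next lemma.

\begin{lemma}\label{lem:substitute}
Let $S_t$ be a loop of surfaces, and let $j_t\colon C\to M$ be a loop of
embeddings of a ball such that $Y=j_t^{-1}(S_t)$ does not depend on $t$.
Suppose that an isotopy supported in the interior of $C$ takes $Y$ to $Y'$.
Then replacing $j_t(Y)$ by $j_t(Y')$ for all $t$ does not change the free
homotopy class of the loop.
\end{lemma}

\begin{proof}
Transport the isotopy by $j_t$, for all $t$ at once.
\end{proof}

\section{Destabilizing a cohomology class}
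\label{sec:destabilize}

The results of this section hold in any closed orientable $M$. Let $S_0$ be a
Heegaard surface of positive genus, and let $\cS_j$ be the space of surfaces
isotopic to its $j$-fold stabilization. Fix $k\geq 2$ and a class $\psi\in
H^1(\cS_k;\Lambda)$. Our aim is to derive from $\psi$ compatible classes on
all of $\cS_0,\dots,\cS_k$.

\begin{lemma}\label{lem:beta}
For $S\in\cS_{k-1}$, there is a homomorphism $\beta_S\colon
H_1(S;\Z)\to\Lambda$ such that $\psi(S[v_t])=\beta_S(\gamma)$ whenever $v_t$
is a loop of unit tangent vectors of $S$ lying over a loop $\gamma$. The
homomorphisms $\beta_S$ are preserved by isotopies of $S$.
\end{lemma}

\begin{proof}
The map $v\mapsto S[v]$ pulls $\psi$ back to the unit tangent bundle of $S$.
We need only check that the pullback vanishes on the class $f$ of a circle
fiber. The genus of $S$ is at least $2$, so $f$ has finite order in homology.
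This suffices for $\Lambda=\Z$ or $\Q$. By the symmetry of the model bubble,
a half-turn of $v$ already gives a loop of surfaces. So $f$ maps to twice a
class, which suffices for $\Lambda=\Z/2$. The last assertion follows from the
homotopy invariance of $\psi$.
\end{proof}

The next proposition is the first of the two places where we need two
stabilizations.

\begin{proposition}\label{prop:meridian}
There is a class $x\in H^1(M;\Lambda)$ such that $\beta_S$ is the restriction
of $x$ to $S$, for every $S\in\cS_{k-1}$.
\end{proposition}

\begin{proof}
Since $\cS_{k-1}$ is connected, it is enough to treat one surface $S=S'[w]$,
with $S'\in\cS_{k-2}$. The map $H_1(S)\to H_1(M)$ is surjective. Its kernel
is generated by the boundaries of compressing disks of $S'$, together with
the two curves in the bubble that bound disks on the two sides of $S$. Let
$E$ be a compressing disk of $S'$. We will show that $\beta_S$ vanishes on
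$\partial E$, and on the curve in the bubble that bounds a disk on the same
side as $E$. This statement is unaffected by moving $w$ along $S'$. Since
$S'$ has compressing disks on both sides, it will prove the proposition.

Let $R$ be the result of compressing $S'$ along $E$. There is a product
region $C=D\times[-1,2]$ for $R$, over a disk, such that $S'$ is isotopic to
$R\tube{0}$, with $\partial E$ corresponding to the boundary $\gamma$ of the
floor. By Lemma~\ref{lem:twotubes}, we may take $S=R\tube{p_1,p_2}$. Let
$\gamma_i$ be a small circle in the floor around the foot of the $i$-th tube.
Orient $\gamma$, $\gamma_1$ and $\gamma_2$ counterclockwise, so that
\[ \gamma=\gamma_1+\gamma_2\quad\text{in } H_1(S)\ .\]
The side of $S$ that contains the interiors of the tubes meets $C$ in a solid
torus. The kernel of the map from $H_1(S\cap C)$ to the first homology of
this solid torus is generated by $\gamma_1$ and $\gamma_2$, and it contains
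both of the curves that concern us. So it suffices to prove that
$\beta_S(\gamma_1)=\beta_S(\gamma_2)=0$.

The surfaces $R\tube{q_1,q_2,q_3}$ lie in $\cS_k$, so $\psi$ pulls back to
the space of ordered triples of distinct points in the interior of $D$. The
first homology of this space is generated by three classes $A_{12}$, $A_{13}$
and $A_{23}$, where $A_{ab}$ rotates a small disk containing just $q_a$ and
$q_b$ once counterclockwise. The surface does not depend on the order of the
points, so $\psi$ takes the same value $s$ on all three. We calculate $s$ in
two ways.

First, place two of the points in a small disk centered at $p_1$, and the
third at $p_2$. Rotate the small disk once, obtaining a loop with value $s$.
Using Lemmas~\ref{lem:twotubes} and~\ref{lem:substitute}, replace the two
rotating tubes by a central tube and a bubble. The central tube is invariant
under the rotation. So in the new loop, the surface $S$ is stationary and a
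bubble travels around $\gamma_1$. The same can be done at $p_2$, and we
obtain
\begin{equation}\label{eq:pair}
\beta_S(\gamma_1)=\beta_S(\gamma_2)=s\ .
\end{equation}

Second, rotate all of $D$ once. This loop represents $A_{12}+A_{13}+A_{23}$,
so it has value $3s$. Replace the three tubes by a central tube and two
bubbles on the floor, at different distances from the center. Since the
bubbles travel on disjoint circles, they can be moved independently. The loop
is then the diagonal of a $2$-torus of surfaces, and is homologous to the sum
of the two loops in which just one bubble moves. In each of those, a bubble
travels on a stationary surface $R\tube{0}[w']$ along a curve homologous to
$\gamma$. That surface is isotopic to $S$ by an isotopy supported in the
interior of $C$, so each of the two loops has value $\beta_S(\gamma)$. Using
\eqref{eq:pair},
\[ 3s=2\beta_S(\gamma)=2\bigl(\beta_S(\gamma_1)+\beta_S(\gamma_2)\bigr)=4s\ .\]
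Therefore $s=0$, and \eqref{eq:pair} completes the proof.
\end{proof}

\begin{proposition}\label{prop:descend}
There are classes $\psi_j\in H^1(\cS_j;\Lambda)$ for $0\leq j\leq k$, with
$\psi_k=\psi$, such that for $j<k$,
\begin{equation}\label{eq:rule}
\psi_{j+1}(S_t[v_t])=\psi_j(S_t)+x(v_t)
\end{equation}
for every loop $S_t$ in $\cS_j$ and every loop of unit vectors $v_t$ tangent
to $S_t$.
\end{proposition}

\begin{proof}
We use downward induction on $j$. The pairs $(S,v)$, with $S\in\cS_j$ and $v$
a unit tangent vector of $S$, form a bundle over $\cS_j$ with connected
fiber. The expression $\psi_{j+1}(S_t[v_t])-x(v_t)$ defines a homomorphism on
the fundamental group of the total space. If it vanishes on loops in a fiber,
then it factors through $\pi_1(\cS_j)$, and this defines $\psi_j$.

For $j=k-1$, the vanishing is Proposition~\ref{prop:meridian}. Suppose that
$j\leq k-2$ and that $S_t=S$ is constant. After a homotopy, the loop $v_t$
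avoids a disk in $S$, in which we place a stationary bubble at a vector $w$.
Two applications of \eqref{eq:rule}, with $j+1$ in place of $j$, give
\[ \psi_{j+1}(S[v_t])=\psi_{j+2}(S[v_t][w])=\psi_{j+2}(S[w][v_t])=x(v_t)\ .
\qedhere\]
\end{proof}

\section{The orbit of a circle action}
\label{sec:orbits}

We keep the notation of Section~\ref{sec:destabilize}. Equation
\eqref{eq:rule} says that a moving bubble contributes the value of $x$ on its
path. We now show that the same is true of a tube moving in a product region,
even when the tube is not a stabilization.

\begin{proposition}\label{prop:tube}
Let $R$ have a product region over an annulus $F$, and suppose that
$R\tube{p}\in\cS_0$. Let $p_t$ travel once around $F$, and let $h\in H_1(M)$
be the class of its path. Then $\psi_0(R\tube{p_t})=x(h)$.
\end{proposition}

\begin{proof}
For $n=1,2,3$, the surfaces $R\tube{p_1,\dots,p_n}$ lie in $\cS_{n-1}$, by
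Lemma~\ref{lem:twotubes}. Since $k\geq 2$, the class $\psi_{n-1}$ is defined,
and we pull it back to the space of ordered $n$-tuples of distinct interior
points of $F$.

Consider a loop in which a small disk containing two of the points rotates
once. Replace the two tubes by a central tube and a bubble. Now only the
bubble moves, and its path is contractible in $M$. By \eqref{eq:rule}, the
loop has value zero. These loops are the meridians of the diagonals in $F^n$,
so they generate the kernel of the map from the first homology of the
configuration space onto $H_1(F^n)=\Z^n$. Moreover, the pullback is invariant
under permutations of the points. Hence there is an element $a_n\in\Lambda$
such that the value of $\psi_{n-1}$ on any loop of $n$-tuples is $a_n$ times
the sum of the winding numbers of the points. We must prove that $a_1=x(h)$.

Put two of the points in a small disk, and translate the disk once around
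$F$. By Lemmas~\ref{lem:twotubes} and~\ref{lem:substitute}, we may replace
the two tubes by one tube and one bubble, each traveling once around $F$, and
then apply \eqref{eq:rule}. We do this with no other point present, with a
third point held fixed off the track of the disk, and with a third point
traveling once around $F$ on a separate track. The results are
\begin{align*}
2a_2&=a_1+x(h)\ ,\\
2a_3&=a_2+x(h)\ ,\\
3a_3&=2a_2+x(h)\ .
\end{align*}
Subtracting the second equation from the third gives $a_3=a_2$. The second
then gives $a_2=x(h)$, and the first gives $a_1=x(h)$.
\end{proof}

\begin{restatemain}
Let $M$ be prime with $\Pi(M)\neq 1$, and let $\Sigma$ be a doubly stabilized
Heegaard surface of genus $g$. A homomorphism $\chi\colon\Pi(M)\to\Z$ extends
to $\cH_1(M,\Sigma)$ if and only if $\chi=(g-1)\,x\circ\tr$ for some $x\in
H^1(M;\Z)$. The ``only if'' statement also holds with $\Z$ replaced by $\Q$
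or $\Z/2$.
\end{restatemain}

\begin{proof}
The ``if'' statement is Proposition~\ref{prop:flux}. For the converse, let
$\Sigma$ be the $k$-fold stabilization of a vertical surface $S_0$ of genus
$n+1$, so that $k\geq 2$ and
\[ g-1=n+k\ .\]
An extension of $\chi\colon\Pi(M)\to\Lambda$ is a cohomology class on the
component of $\Sigma$ in $\cH(M,\Sigma)$. Choose a coorientation of $\Sigma$,
and pull this class back to a class $\psi$ on $\cS_k$. For $\phi\in\Pi(M)$
and any $S\in\cS_k$, we have $\chi(\phi)=\psi(\phi_t(S))$, since the free
homotopy class of this loop does not depend on $S$. Let $x$ and $\psi_j$ be
given by Propositions~\ref{prop:meridian} and~\ref{prop:descend}. They depend
only on $\psi$.

Let $\phi$ be one of the generating circle actions of
Lemma~\ref{lem:vertical}, and put $h=\tr(\phi)$. After an isotopy, $S_0$ is
obtained from an invariant surface $R$ by adding one tube in each of $n$
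disjoint product regions over annuli, which the action rotates. Take $S$ to
be $S_0$ with $k$ bubbles. In the loop $\phi_t(S)$, each bubble travels along
a path of class $h$. Applying \eqref{eq:rule} $k$ times gives
\[ \chi(\phi)=\psi_0(\phi_t(S_0))+k\,x(h)\ .\]
The $n$ tubes can be moved around their annuli independently, and the loop
$\phi_t(S_0)$ is the diagonal of the resulting $n$-torus of surfaces. So it
is homologous to the sum of the $n$ loops in which a single tube moves. (If
$n=0$, it is constant.) Each of these has value $x(h)$, by
Proposition~\ref{prop:tube} applied with the other tubes regarded as part of
the stationary surface. Therefore
\[ \chi(\phi)=(n+k)\,x(h)=(g-1)\,x(\tr(\phi))\ .\]
Since such actions generate $\Pi(M)$, we conclude that
$\chi=(g-1)\,x\circ\tr$.
\end{proof}

\section{The aspherical case}
\label{sec:aspherical}

Write $G=G(M,\Sigma)$, and let $c\in H^2(G;\Pi(M))$ be the class of the
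central extension \eqref{eq:JM}. We use two standard facts. First, a
homomorphism $\chi$ from $\Pi(M)$ to an abelian group extends to
$\cH_1(M,\Sigma)$ exactly when $\chi_*(c)=0$. In particular, $Nc=0$ exactly
when multiplication by $N$ on $\Pi(M)$ extends to a homomorphism
$\cH_1(M,\Sigma)\to\Pi(M)$. Second, if the extension splits over a subgroup
of index $N$ in $G$, then $Nc=0$, by the transfer.

\begin{restateaspherical}
Let $M$ be aspherical with $\Pi(M)\neq 1$. Each component of $\cH(M,\Sigma)$
is homotopy equivalent to a principal torus bundle over $K(G,1)$, with Euler
class $c$.
\begin{enumerate}
\item If $e=0$, then $(g-1)\ell\,c=0$ for every $\Sigma$, and the bundle
becomes trivial over a finite cover of the base. If $\Sigma$ is doubly
stabilized, the order of $c$ is exactly $(g-1)\ell$.
\item If $e\neq 0$ and $\Sigma$ is doubly stabilized, then $c$ has infinite
order, and the bundle is nontrivial over every finite cover of the base.
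\end{enumerate}
\end{restateaspherical}

\begin{proof}
The space $\cH(M,\Sigma)$ has the homotopy type of a CW-complex
\cite[Section~1]{JM}. By \cite[Theorem~1]{JM} and Theorem~\ref{thm:diff}(i),
its components are aspherical, and $\Pi(M)$ is $\Z$ or $\Z^3$. The total
space of the principal torus bundle over $K(G,1)$ with Euler class $c$ is
also aspherical, with the same fundamental group. This proves the first
assertion.

Next we identify the homomorphisms $x\circ\tr$, for $x\in H^1(M;\Z)$. For the
$3$-torus, where $e=0$ and $\ell=1$, they are all of $\Hom(\Pi(M),\Z)$.
Otherwise $\Pi(M)\cong\Z$, and $\tr$ takes a generator to the class $h$ of a
regular fiber. Let $(\alpha_i,\beta_i)$ be the Seifert invariants, including
a pair with $\alpha_i=1$ for the obstruction term. Apart from a free summand
coming from the base, $H_1(M)$ is generated by $h$ and elements $q_i$,
subject to the relations
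\[ \alpha_iq_i+\beta_ih=0\ ,\qquad \textstyle\sum_i q_i=0\ .\]
Here $\alpha_i$ and $\beta_i$ are relatively prime, and
$e=-\sum_i\beta_i/\alpha_i$. So an integer $m$ equals $x(h)$ for some $x$
exactly when every $\alpha_i$ divides $m$ and $me=0$. In all cases, then, the
homomorphisms $x\circ\tr$ form the subgroup $\ell\,\Hom(\Pi(M),\Z)$ if $e=0$,
and the zero subgroup if $e\neq 0$.

Suppose that $e=0$, and put $N=(g-1)\ell$. Applying
Proposition~\ref{prop:flux} to each coordinate of $\Pi(M)$ gives a
homomorphism $\Phi\colon\cH_1(M,\Sigma)\to\Pi(M)$ that restricts to
multiplication by $N$. So $Nc=0$. The subgroup $\Phi^{-1}(N\,\Pi(M))$ has
finite index and contains $\Pi(M)$, and $\Phi/N$ retracts it onto $\Pi(M)$.
Thus the extension splits over its image in $G$, and the bundle is trivial
over the corresponding finite cover.

Now let $\Sigma$ be doubly stabilized, and suppose that $N'c=0$. Then $N'$
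times each coordinate of $\Pi(M)$ extends to $\cH_1(M,\Sigma)$. By
Theorem~\ref{thm:main}, $N'$ is a multiple of $(g-1)\ell$ if $e=0$, and
$N'=0$ if $e\neq 0$. This gives the order of $c$ in both cases. The last
assertion of (2) follows by the transfer.
\end{proof}

In case (1), the proof also describes the group explicitly. The homomorphism
$\Phi$ induces $\overline{\Phi}\colon G\to\Pi(M)/N\,\Pi(M)$, and since
$\Pi(M)$ is torsion-free,
\[ \cH_1(M,\Sigma)\cong
\bigl\{(f,z)\in G\times\Pi(M)\;\big|\;\overline{\Phi}(f)\equiv z
\bmod N\,\Pi(M)\bigr\}\ .\]

\section{Nonsplitting and the elliptic case}
\label{sec:elliptic}

\begin{restatesplit}
For $M$ and $\Sigma$ as in Theorem~\ref{thm:main}, the sequence \eqref{eq:JM}
does not split.
\end{restatesplit}

\begin{proof}
If the central extension splits, then every homomorphism defined on $\Pi(M)$
extends to $\cH_1(M,\Sigma)$. When $\Pi(M)$ is infinite, it has a surjection
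to $\Z$. This is not divisible by $g-1\geq 2$, so by Theorem~\ref{thm:main}
it does not extend.

When $\Pi(M)$ is finite, it is $\Z/2$ or $(\Z/2)^2$. We claim that it has a
nontrivial element $\phi$ for which $\tr(\phi)$ vanishes in $H_1(M;\Z/2)$.
For $S^3$ and $\RP^3$, this holds because $\Pi(M)$ has larger order than
$H_1(M)$. In the remaining cases, the generator moves a point along an
element of order at most $2$ in a binary polyhedral group. The only
involution in such a group is $-1$, which is a square, so the claim holds
there too. Choose $\chi\colon\Pi(M)\to\Z/2$ with $\chi(\phi)\neq 0$. It is
not of the form $(g-1)\,x\circ\tr$, so by Theorem~\ref{thm:main} it does not
extend.
\end{proof}

\begin{restateelliptic}
Let $M$ be elliptic with $\Pi(M)$ infinite.
\begin{enumerate}
\item If $\Sigma$ is doubly stabilized, then the class of \eqref{eq:JM}
defines an injection $\Hom(\Pi(M),\Q)\to H^2(G(M,\Sigma);\Q)$. In particular,
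\eqref{eq:JM} does not split over any subgroup of finite index.
\item The conclusions of part~(1) and of Theorem~\ref{thm:main} fail for the
once-stabilized, genus-$2$ splitting of $L(m,1)$, $m\geq 4$.
\end{enumerate}
\end{restateelliptic}

\begin{proof}
For (1), we have $H^1(M;\Q)=0$. By Theorem~\ref{thm:main}, no nonzero
homomorphism $\chi\colon\Pi(M)\to\Q$ extends, so $\chi\mapsto\chi_*(c)$ is
injective. Since $\Hom(\Pi(M),\Q)\neq 0$, the class $c$ has infinite order,
and the transfer gives the second assertion.

For (2), let $\Sigma$ be the genus-$2$ surface in $M=L(m,1)$. Cho~\cite{Cho}
gave a presentation for the group of isotopy classes of
orientation-preserving diffeomorphisms that preserve each handlebody. For
$m\geq 4$ it is
\[ \Z/2\times(\Z * \Z/2 * \Z/2)\ .\]
Both this group and $G(M,\Sigma)$ have finite index in
$\pi_0(\Diff(M,\Sigma))$, so $G(M,\Sigma)$ has a free subgroup of some finite
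index $N$. The sequence \eqref{eq:JM} splits over that subgroup, contrary to
the conclusion of~(1), and $Nc=0$. The group $\Pi(M)$ is $\Z$ or
$\Z\times\Z/2$, so there is a nonzero homomorphism $\chi\colon\Pi(M)\to\Z$,
and $N\chi$ extends to $\cH_1(M,\Sigma)$. Since $H^1(M;\Z)=0$, the conclusion
of Theorem~\ref{thm:main} fails as well.
\end{proof}

\end{document}
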